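\documentclass[onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{Hidden symmetry, stability and elastica trajectories of two-dimensional solitons in spin-orbit-coupled dipolar condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous theory of the asymmetric vortex solitons found numerically by Jiang \textit{et al.} in two-dimensional dipolar condensates with Rashba spin-orbit coupling of strength $\lambda$. A hidden SU(2) symmetry makes the solitons exactly degenerate and removes any upper limit on the offset of the vortex pivot. Stable ground states exist at every norm. For weak coupling, we construct ground states with a prescribed offset. They carry momentum at rest, and its conservation locks the offset for all times. In the same regime we prove that every solution of low energy obeys integrable equations for its position and spin, up to a relative error $O(\lambda)$ in the equations, uniformly in time. Kicked solitons therefore move along Euler's elasticae. A centered semi-vortex which receives a small kick $k$ drifts backward, with velocity $-k^3/(2\lambda^2)$. The sharp threshold for flipping its spin is $k=\lambda/2$, and the drift changes direction at $k\approx0.55\lambda$, where the orbit is a figure of eight. No uniqueness or nondegeneracy of the soliton profile is assumed.
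\end{abstract}

\pacs{03.75.Lm; 05.45.Yv; 03.75.Mn}
\maketitle

\section{Introduction}

Bright solitons are hard to stabilize in two dimensions (2D), because local cubic attraction leads to collapse \cite{Berge}. Two remedies work in Bose-Einstein condensates without any in-plane trap. One is the nonlocal dipole-dipole interaction (DDI) \cite{DDI}. The other is spin-orbit coupling (SOC), which supports \textit{semi-vortices}, with a vortex in only one of two components, as well as \textit{mixed modes} \cite{SLM}.

The two mechanisms were combined in Refs.~\cite{Xu,Jiang}. Jiang \textit{et al.} \cite{Jiang} found numerically a continuous family of stable asymmetric vortex solitons (AVSs), in which the pivot of the vortex is displaced from the center, up to a maximum offset. The energy did not depend on the offset. They suspected a hidden symmetry, but left its identification open. They also reported circular, spiral, ``lacy'' and figure-of-eight orbits of kicked solitons, two threshold values of the kick, and drift against the kick. Liao \textit{et al.} \cite{Liao} then found that a weak Zeeman splitting reverses this drift, and noted that the circling motion still required a detailed analysis.

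The closest analytical results concern contact interactions. When these do not depend on spin, semi-vortices are degenerate with their superpositions with time-reversed partners \cite{Rama,SLM}. Inui \cite{Inui} recently proved this for axially symmetric semi-vortices, and proved that ground states of small norm exist and form a stable set. Stability of the whole set allows a soliton to wander along a degenerate family, and does not show that it contains a vortex. As for motion, Wen \textit{et al.} \cite{Wen} used a variational approximation to couple the position of a 1D soliton to its spin.

Our aim is to prove the existence and stability of the AVSs, and to solve the problem of their motion. Theorem~\ref{T1} gives the degenerate family for all parameters. For weak SOC, Theorem~\ref{T2} provides AVSs with any prescribed offset and shows that the offset cannot wander. Theorem~\ref{T3} derives the equations of motion, and Theorem~\ref{T4} gives the orbits, drift velocity and spin-flip threshold in closed form.

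The equations of motion turn out to be those of Wong for a classical particle in an SU(2) gauge field \cite{Wong}, which have been applied to linear beams with SOC \cite{Bahrova}. They also describe optimal rolling of a ball, whose relation to the elastica is known \cite{Jurd}. What is new here is the proof that solitons obey them. Rigorous derivations of soliton dynamics usually need a nondegenerate profile \cite{BJ}, which is not known for the anisotropic DDI. As was done for scalar solitons in external potentials \cite{BGM}, we use conservation laws and concentration instead.

Section II sets out the model. Ground states are treated in Section III, and the AVSs and their mobility in Section IV. Section V adds the Zeeman splitting, and Section VI summarizes the results.

\section{The model}

The Gross-Pitaevskii system of Ref.~\cite{Jiang} for $\psi=(\psi_+,\psi_-)^{\rm T}$ can be written as
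\begin{equation}
i\partial_t\psi=\Big(-\tfrac12D^2-\lambda^2+R*\rho\Big)\psi,\qquad
R(\br)=\frac{1-3x^2/r^2}{(\epsilon^2+r^2)^{3/2}}. \label{GP}
\end{equation}
Here $\rho=|\psi|^2$, $\br=(x_1,x_2)=(x,y)$, and
\[
D_l=\partial_l+i\lambda A_l,\qquad (A_1,A_2)=(-\sigma_y,\sigma_x).
\]
We use only that $R$ is real, even, bounded and integrable, vanishes at infinity, and has $\int R=-\pi/\epsilon<0$. The norm, momentum and energy are
\[
N=\int\rho,\qquad \bP=\int{\rm Im}\,\psi^\dagger\nabla\psi,\qquad
E=\tfrac12\|D\psi\|^2-\lambda^2N+W,\qquad W=\tfrac12\int\rho\,(R*\rho),
\]
where $\|\cdot\|$ is the $L^2$ norm. The nonlinearity is locally Lipschitz in $H^1$ and $H^2$, and $|W|\le N^2\sup|R|/2$. By the standard theory \cite{Caz}, $H^1$ data thus generate global solutions which conserve $N$, $\bP$ and $E$.

We introduce the spin density, mean spin, mass current and spin current,
\[
\mathbf s=\psi^\dagger\bm\sigma\psi,\qquad \bn=N^{-1}\!\int\mathbf s,\qquad
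I_l={\rm Im}\,\psi^\dagger D_l\psi,\qquad \mathbf J_l={\rm Im}\,\psi^\dagger\bm\sigma D_l\psi .
\]
Define $3\times3$ matrices by $\mathsf G_l\mathbf a=2(\mathbf e_l\times\ez)\times\mathbf a$. Since $i[A_l,\bm\sigma]=\mathsf G_l\bm\sigma$, Eq.~(\ref{GP}) gives
\begin{equation}
\partial_t\rho+\sum_l\partial_lI_l=0,\qquad
\partial_t\mathbf s+\sum_l\partial_l\mathbf J_l=\lambda\sum_l\mathsf G_l\mathbf J_l. \label{cont}
\end{equation}
Directly from the definitions,
\begin{equation}
\int\mathbf I=\bP+\lambda N\,\ez\times\bn,\qquad
E[e^{i\bk\cdot\br}\psi]=E[\psi]+\bk\cdot\!\int\mathbf I+\tfrac12Nk^2. \label{kick}
\end{equation}

Let $e_\lambda$ be the infimum of $E$ at the given norm $N$. A \textit{ground state} is a minimizer. It solves the stationary equation with some chemical potential $\mu$, and belongs to $H^2$. A kick cannot lower its energy, so it has
\begin{equation}
\int\mathbf I=0,\qquad \bP=-\lambda N\,\ez\times\bn. \label{rest}
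\end{equation}
We write $E_0$ for the energy at $\lambda=0$. Its infimum $e_0$ is the same for spinors and for nonnegative scalar functions.

The currents are controlled by the energy. Wherever $\rho>0$, the spinors $\psi,i\sigma_x\psi,i\sigma_y\psi,i\sigma_z\psi$ form an orthogonal basis of $\mathbb C^2\simeq\mathbb R^4$, each with length $\sqrt\rho$. The scalar products of $D_l\psi$ with them are $\partial_l\rho/2$ and the components of $\mathbf J_l$. Its product with $i\psi$, which is orthogonal to $\psi$, is $I_l$. Therefore $|D_l\psi|^2=(\partial_l|\psi|)^2+|\mathbf J_l|^2/\rho$ and $|I_l|\le|\mathbf J_l|$. The conserved excess energy thus splits into two nonnegative parts:
\begin{equation}
\Delta\equiv E+\lambda^2N-e_0=\big(E_0[|\psi|]-e_0\big)+\tfrac12\Gamma,\qquad
\Gamma=\sum_l\int\frac{|\mathbf J_l|^2}{\rho}\ \ge\ \frac1N\Big|\int\mathbf I\,\Big|^2. \label{split}
\end{equation}

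By \textit{weak SOC} we mean that $\epsilon$ and $N>2\epsilon$ are fixed and $\lambda>0$ is sufficiently small. Constants $c,C>0$, and those implied by $O(\cdot)$, never depend on $\lambda$, on time or on the particular solution. Rescaling maps $(\lambda,\epsilon,N)$ to $(1,\lambda\epsilon,\lambda N)$, so the same limit is $\lambda\epsilon\to0$ at fixed $N/\epsilon>2$. The mobility in Ref.~\cite{Jiang} was computed at $\lambda\epsilon=0.05$ and $2.4<N/\epsilon\le4$.

\section{Ground-state solitons}

\subsection{The hidden symmetry}

The time-reversal operator $T\phi=(-\phi_-^*,\phi_+^*)^{\rm T}$ commutes with $D_l$. Every spinor $\xi\in\mathbb C^2$ satisfies $\xi^\dagger T\xi=0$ and $|T\xi|=|\xi|$. Applying this to $\phi(\br)$ and $D_l\phi(\br)$, we see that
\begin{equation}
\phi\ \to\ a\phi+bT\phi,\qquad |a|^2+|b|^2=1, \label{SU2}
\end{equation}
preserves $\rho$ and $|D\phi|^2$ \emph{at each point}. These maps form the group SU(2). They preserve $N$ and $E$, and take stationary solutions to stationary solutions with the same $\mu$.

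This is the symmetry sought in Ref.~\cite{Jiang}. It is the superposition used in Refs.~\cite{Rama,Inui}, which thus requires neither axial symmetry nor a local interaction. For $b\ne0$ it does not commute with multiplication by $i$, and it is not a symmetry of the time-dependent equation. Members of one family may therefore respond differently to a kick.

\subsection{Existence and stability}

A set is called \textit{stable} if, for each $\eta>0$, all solutions starting close enough to it in $H^1$ stay within distance $\eta$ of it for all times.

\begin{theorem}\label{T1}
Let $\lambda,\epsilon,N>0$ be arbitrary.

(i) Ground states exist. Each generates, by Eq.~(\ref{SU2}), a family of ground states with the same density. Their momenta fill an ellipse, possibly a degenerate one.

(ii) For any point where $\rho\neq0$, some member of the family has a zero of $\phi_-$ at that point. Such points are dense in the plane.

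(iii) For each $\bP$, the set $\mathcal G_{\bP}$ of ground states with momentum $\bP$ is stable, if it is nonempty.
\end{theorem}

We start with a compactness statement of the usual type \cite{Lions}.

\begin{lemma}\label{L1}
Let $\lambda>0$ and $N>0$, or let $\lambda=0$ and $N>2\epsilon$. Then $\tilde e\equiv e_\lambda+\lambda^2N/2<0$. Any sequence whose norms tend to $N$ and whose energies tend to $e_\lambda$ has a subsequence which, after translations, converges in $H^1$ to a ground state.
\end{lemma}

\pf Write $\tilde E=E+\lambda^2\|\psi\|^2/2=K+W$. The symbol of the quadratic form $K$ has eigenvalues $(|\mathbf p|\pm\lambda)^2/2$. Thus $K\ge0$, and $K+\|\psi\|^2$ is equivalent to the squared $H^1$ norm.

For $\lambda=0$, a density proportional to $e^{-r^2/\ell^2}$ gives $\ell^2E_0\to N/2-N^2/(4\epsilon)<0$ as $\ell\to\infty$.

For $\lambda>0$, let $S=\{|p_x-\lambda|\le\delta^2,\ |p_y|\le\delta\}$. Take $\hat\psi$ equal to zero outside $S$, and inside $S$ to a constant times a continuous unit eigenvector of the lower branch. Then $K=O(\delta^4)$. The transform $\hat\rho$ is supported in $S-S$, where $\hat R\le-\pi/(2\epsilon)$ for small $\delta$. For $\mathbf p\in(S-S)/2$, the rectangles $S$ and $S+\mathbf p$ share at least a quarter of their area, and the eigenvector is nearly constant, so $|\hat\rho(\mathbf p)|\ge N/8$. Hence $-W$ is at least a positive constant times $\delta^3$, and $\tilde e<0$.

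Multiplying a state of norm $M\le N$ by $\sqrt{N/M}$, and using $K\ge0$, we get
\begin{equation}
\tilde E[\psi]\ge(M/N)^2\,\tilde e. \label{scale}
\end{equation}
Normalize the given sequence $\psi_\nu$ to norm $N$. It is bounded in $H^1$. It does not tend to zero in $L^4$, because $|W|\le\frac12\int|R|\int\rho^2$ and $\tilde e<0$. By Lions' lemma \cite{Lions}, a translated subsequence has a weak limit $\phi$ of norm $M>0$.

The remainders $\zeta_\nu=\psi_\nu-\phi$ tend to zero locally in $L^2$. Thus $\int|\phi||\zeta_\nu|\to0$ and $\int(R*|\phi|^2)|\zeta_\nu|^2\to0$. Both the norm and $\tilde E$ therefore split into contributions of $\phi$ and $\zeta_\nu$, up to $o(1)$. Equation~(\ref{scale}) gives $\tilde e\ge[(M/N)^2+(1-M/N)^2]\tilde e$, which forces $M=N$. Then $W[\zeta_\nu]\to0$ and $\tilde E[\phi]\ge\tilde e$, so $K[\zeta_\nu]\to0$. \eop

\noindent\textit{Proof of Theorem~\ref{T1}.} (i) Existence follows from Lemma~\ref{L1}. Each component of $\bP[a\phi+bT\phi]$ is a Hermitian form in $(a,b)$. It is traceless, since $\bP[T\phi]=-\bP[\phi]$, and hence linear in the Bloch vector of $(a,b)$. A linear image of the sphere in the plane is a filled ellipse.

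(ii) The new lower component is $a\phi_-+b\phi_+^*$. It vanishes at $\br_0$ for $(a,b)=(\phi_+^*,-\phi_-)/\sqrt\rho$, evaluated at $\br_0$. A nonzero function with $|\nabla^2\phi|\le{\rm const}\,(|\phi|+|\nabla\phi|)$ cannot vanish on an open set \cite{Aron}, so the admissible points are dense.

(iii) Otherwise there are solutions $\psi_\nu$ whose initial data approach $\mathcal G_{\bP}$, while $\psi_\nu(t_\nu)$ stays away from it. By the conservation laws and Lemma~\ref{L1}, a translated subsequence of $\psi_\nu(t_\nu)$ converges to a ground state with momentum $\bP$, a contradiction. \eop

\subsection{Localization at weak SOC}

From now on $N>2\epsilon$, and $\beta=|e_0|/N$. The next estimate replaces nondegeneracy of the profile.

\begin{lemma}\label{L2}
There are $\delta_0,L_0>0$ with the following property. If $u\ge0$, $\|u\|^2=N$ and $E_0[u]\le e_0+\delta$, with $0\le\delta\le\delta_0$, then for some point $\bY$
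\[
|R|*u^2\le\beta/2\ \ \text{for}\ |\br-\bY|\ge L_0,\qquad
\mathcal N(L)\equiv\int_{|\br-\bY|>L}u^2\le C(e^{-cL}+\delta)\ \ \text{for all}\ L\ge0.
\]
\end{lemma}

\pf By Lemma~\ref{L1}, for each $\gamma>0$ there is $\delta_0$ such that all but $\gamma$ of the norm of any such $u$ lies in a disc of fixed radius. Call its center $\bY$. The first claim follows, because $R$ is bounded and vanishes at infinity.

For $L\ge L_0$, let $\vartheta$ grow linearly from $0$ to $\pi/2$ across the ring $L<|\br-\bY|<L+\ell$, and be constant on either side. Put $M=\int u^2\sin^2\vartheta\ge\mathcal N(L+\ell)$. Split $u^2$ into $u^2\cos^2\vartheta+u^2\sin^2\vartheta$, and drop the kinetic energy of the outer part:
\[
E_0[u]\ge E_0[u\cos\vartheta]-\int(|R|*u^2)\,u^2\sin^2\vartheta-\tfrac12\int|\nabla\vartheta|^2u^2
\ge e_0+\beta M-\frac\beta2M-\frac{\pi^2}{8\ell^2}\mathcal N(L).
\]
The last step uses Eq.~(\ref{scale}). For $\ell^2=\pi^2/(2\beta)$ this yields $\mathcal N(L+\ell)\le\mathcal N(L)/2+2\delta/\beta$. Iteration completes the proof. \eop

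In particular, a scalar minimizer $Q\ge0$ has $\int r^2Q^2<\infty$. Being a nonnegative eigenfunction of $-\nabla^2/2+R*Q^2$, it is strictly positive, and its eigenvalue $\mu_0\le-2\beta$ is the lowest one, simple and isolated. By Eq.~(\ref{split}), every spinor ground state at $\lambda=0$ is such a $Q$ times a constant unit spinor.

Put $B=xA_1+yA_2$, so that $B^2=r^2$. The matrix $G=(1-i\lambda B)/\sqrt{1+\lambda^2r^2}$ is unitary, and has bounded first and second derivatives with respect to $\lambda\br$. Since $D_lG=0$ at the origin, $|D_lG|\le C\lambda^2r$. The trial state $QG\xi$, with a constant unit spinor $\xi$, has $\Gamma=\int Q^2|DG\xi|^2$. Consequently,
\begin{equation}
0\le e_\lambda+\lambda^2N-e_0\le C\lambda^4. \label{gs}
\end{equation}

\section{Asymmetric vortex solitons (AVSs)}

\subsection{Quiescent solitons}

In this subsection the origin is at the center of mass of the ground state under consideration. We write $w=x+iy$, and $d=d_x+id_y$ for a vector $\mathbf d$.

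\begin{theorem}\label{T2}
Fix any $L>0$, and let $\mathcal D$ be the disc $r\le L+1$. For weak SOC the following holds.

(i) For every ground state there are a positive function $Q_\lambda$ and a unit spinor $\xi$ such that, with errors in $C^1(\mathcal D)$,
\begin{equation}
\phi_+/Q_\lambda=\xi_++\lambda w^*\xi_-+O(\lambda^2),\qquad
\phi_-/Q_\lambda=\xi_--\lambda w\,\xi_++O(\lambda^2). \label{shape}
\end{equation}
Its mean spin is $\bn=\xi^\dagger\bm\sigma\xi+O(\lambda^2)$. All unit spinors $\xi$ occur.

(ii) For each $|\mathbf d|\le L$ there is a ground state which is an AVS with offset $\mathbf d$: in $\mathcal D$, the component $\phi_+$ has no zeros, and $\phi_-$ has exactly one, at $\mathbf d$, with winding number $+1$. Its momentum is
\begin{equation}
\bP=-2\lambda^2N\,\ez\times\mathbf d+O(\lambda^3). \label{Pd}
\end{equation}

(iii) The ground states which have this same momentum and $n_z>0$ form a stable set. All of them are AVSs with offset $\mathbf d+O(\lambda)$.
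\end{theorem}

\pf (i) Let $U=R*\rho$. The stationary equation and Eq.~(\ref{gs}) give
\[
N(\mu+\lambda^2)=\tfrac12\|D\phi\|^2+2W\le2e_0+C\lambda^4 .
\]
Lemma~\ref{L2} applies to $|\phi|$, so $U-\mu-\lambda^2\ge\beta$ for $|\br-\bY|\ge L_0$. For real bounded Lipschitz $f$, the stationary equation implies
\[
\tfrac12\|D(f\phi)\|^2+\int(U-\mu-\lambda^2)f^2\rho=\tfrac12\int|\nabla f|^2\rho .
\]
Take $f=\exp(\sqrt\beta\min\{|\br-\bY|,L'\})$ and let $L'\to\infty$. This bounds $e^{\sqrt\beta|\br-\bY|}\phi$ in $H^1$. The center of mass is therefore at a bounded distance from $\bY$, and $\|r\phi\|+\|r\nabla\phi\|\le C$. The equation also bounds $\phi$ in $H^2$.

It suffices to prove the estimates along a subsequence of an arbitrary sequence of ground states with $\lambda\to0$, since uniformity then follows by contradiction. By Lemma~\ref{L1} and the exponential bound, we may assume that $\phi$ converges in $H^1$ to a ground state of the problem with $\lambda=0$, with modulus $Q$. Then $U\to R*Q^2$ uniformly, and $\mu\to\mu_0$.

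Let $Q_\lambda>0$ be the lowest eigenfunction of the scalar operator $h=-\nabla^2/2+U$, with $\|Q_\lambda\|^2=N$. On its orthogonal complement, $h-\mu$ has a uniformly bounded inverse. By elliptic regularity $Q_\lambda\to Q$ in $C^1(\mathcal D)$, so $Q_\lambda\ge c$ there.

We now remove the SOC to first order, as is done for quantum dots \cite{AF}. Put $\chi=(1+i\lambda B)\phi$. From $(h-\mu)\phi=i\lambda\mathbf A\cdot\nabla\phi$ and $[h,B]=-\mathbf A\cdot\nabla$, we obtain the exact relation
\[
(h-\mu)\chi=-\lambda^2B\,\mathbf A\cdot\nabla\phi .
\]
The right-hand side is $O(\lambda^2)$ in $L^2$, and locally in $L^4$. The part of $\chi$ orthogonal to $Q_\lambda$ is therefore $O(\lambda^2)$ in $H^2$, and locally in $W^{2,4}\subset C^1$. As $\|\chi\|^2=N+O(\lambda^2)$, we conclude that $\chi=Q_\lambda\xi+O(\lambda^2)$, where $\xi$ is the normalized spinor $\int Q_\lambda\chi$. Equation~(\ref{shape}) follows from $\phi=(1-i\lambda B)\chi/(1+\lambda^2r^2)$. Under the map (\ref{SU2}), $\xi$ becomes $a\xi+bT\xi$, which runs over all unit spinors.

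For the spin, put $\hat\bn=\xi^\dagger\bm\sigma\xi$. Expanding $\int\chi^\dagger\bm\sigma\chi$ gives
\[
N\hat\bn=N\bn+i\lambda\int\phi^\dagger[\bm\sigma,B]\phi+O(\lambda^2).
\]
The last integral is linear in the moments $\int x_l\mathbf s=\int x_l(\mathbf s-\rho\hat\bn)$. If $\phi_\perp$ is the spinor component of $\phi$ orthogonal to $\xi$, then $|\mathbf s-\rho\hat\bn|=2|\phi||\phi_\perp|$. Also $\|\phi_\perp\|=O(\lambda)$, because $\phi=\chi-i\lambda B\phi$. The moments are thus $O(\lambda)$, and $\bn=\hat\bn+O(\lambda^2)$.

(ii) By Eq.~(\ref{shape}), $\rho(\mathbf d)>0$. Use Theorem~\ref{T1}(ii) to make $\phi_-(\mathbf d)=0$. Then
\begin{equation}
\xi_-=\lambda d\,\xi_++O(\lambda^2),\qquad |\xi_+|=1+O(\lambda^2). \label{xi}
\end{equation}
Hence $\phi_+\ne0$ in $\mathcal D$, and $-\phi_-/(\lambda\xi_+Q_\lambda)=w-d+O(\lambda)$ in $C^1(\mathcal D)$. By the contraction principle, such a map has exactly one zero, within $O(\lambda)$ of $\mathbf d$, and its Jacobian is positive. Moreover $\bn=\ez+2\lambda\mathbf d+O(\lambda^2)$, so Eq.~(\ref{rest}) gives Eq.~(\ref{Pd}).

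(iii) By Eq.~(\ref{rest}), all members of $\mathcal G_{\bP}$ have the same in-plane spin, $2\lambda\mathbf d+O(\lambda^2)$. By (i), they have $n_z=\pm1+O(\lambda^2)$. Those with the upper sign satisfy Eq.~(\ref{xi}), so the argument in (ii) applies to them. The set $\mathcal G_{\bP}$ is stable and $n_z(t)$ is continuous, so each of its two parts is stable separately. \eop

\subsection{Mobility of the solitons}

A soliton travels the SOC length $1/\lambda$ at a speed of order $\lambda$ in a time of order $\lambda^{-2}$. We therefore use $\tau=\lambda^2t$ and the conserved vector $\bq=\bP/(\lambda N)$. The next theorem assumes nothing about the initial shape, and allows for radiation.

\begin{theorem}\label{T3}
Fix $b_0>0$. For weak SOC, let $\psi$ be any $H^1$ solution with norm $N$ and energy $E\le e_\lambda+b_0\lambda^2$. There are $C^1$ functions $\bX(t)$ and $\mathbf m(t)=\bn(t)+O(\lambda)$ such that, for all real $t$,
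\begin{equation}
\int\min\{|\br-\bX|^2,\lambda^{-2}\}\,\rho\le C, \label{loc}
\end{equation}
\begin{equation}
\frac{d(\lambda\bX)}{d\tau}=\bv+O(\lambda),\qquad
\frac{d\mathbf m}{d\tau}=2(\bv\times\ez)\times\mathbf m+O(\lambda),\qquad
\bv\equiv\bq+\ez\times\mathbf m. \label{motion}
\end{equation}
\end{theorem}

\pf \textit{Step 1: the center.} By Eqs.~(\ref{split}) and (\ref{gs}), at all times $\Gamma\le C\lambda^2$ and $E_0[|\psi|]-e_0\le C\lambda^2$. In particular $|\int\mathbf I|\le C\lambda$ and $|\bq|\le C$. Lemma~\ref{L2} provides points $\bY(t)$, not necessarily continuous in $t$, with
\[
\int\min\{|\br-\bY|^2,\lambda^{-2}\}\rho=\int_0^{1/\lambda}2L\,\mathcal N(L)\,dL\le C .
\]
It follows that $Z_l\equiv N^{-1}\int e^{i\lambda x_l}\rho=e^{i\lambda Y_l}+O(\lambda)$. Following Resta \cite{Resta}, define $\lambda X_l(t)$ as a continuous argument of $Z_l(t)$. It is $C^1$ by Eq.~(\ref{cont}), and $X_l=Y_l+O(1)$ modulo $2\pi/\lambda$.

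Choose the branch with $\bX=\bY+O(1)$ at $t=0$. The norm in the disc $|\br-\bX|<1/\lambda$ is $N-O(\lambda^2)$ when this relation holds, and $O(\lambda^2)$ on any other branch. That norm is continuous in time, so the relation persists. This proves Eq.~(\ref{loc}). With $g=\min\{\lambda|\br-\bX|,1\}$, the Cauchy-Schwarz inequality now gives
\begin{equation}
\int g^2\rho\le C\lambda^2,\qquad \int g\rho\le C\lambda,\qquad
\int g|I_l|\le\int g|\mathbf J_l|\le\Big(\Gamma\!\int g^2\rho\Big)^{1/2}\le C\lambda^2. \label{w}
\end{equation}

\textit{Step 2: the velocity.} Put $\theta_l=\lambda(x_l-X_l)$. By construction $\int\rho\sin\theta_l=0$. Differentiating this identity, we find
\[
\dot X_l\int\rho\cos\theta_l=\int I_l\cos\theta_l .
\]
As $0\le1-\cos\theta_l\le2g^2\le2g$, Eqs.~(\ref{w}) and (\ref{kick}) yield
\begin{equation}
\dot\bX=\lambda(\bq+\ez\times\bn)+O(\lambda^2). \label{Xdot}
\end{equation}

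\textit{Step 3: the spin.} The equation for $\bn$ contains the unknown total spin current. We cancel it by measuring the spin in a frame attached to the center:
\[
\mathbf m=N^{-1}\!\int\mathsf M\,\mathbf s,\qquad \mathsf M=1-\sum_l\mathsf G_l\sin\theta_l .
\]
Since $|\mathbf s|=\rho$ and $|\sin\theta_l|\le g$, we have $\mathbf m=\bn+O(\lambda)$. Equation~(\ref{cont}) gives exactly
\[
N\dot{\mathbf m}=\sum_l\int(\partial_l\mathsf M+\lambda\mathsf M\mathsf G_l)\,\mathbf J_l
+\lambda\sum_l\dot X_l\,\mathsf G_l\int\mathbf s\cos\theta_l .
\]
The matrix in the first sum is $\lambda(\mathsf M-\cos\theta_l)\mathsf G_l$, whose norm is at most $C\lambda g$. By Eq.~(\ref{w}), that sum is $O(\lambda^3)$. In the second sum, $\int\mathbf s\cos\theta_l=N\bn+O(\lambda^2)$. Therefore
\[
\dot{\mathbf m}=2\lambda(\dot\bX\times\ez)\times\bn+O(\lambda^3).
\]
Substituting Eq.~(\ref{Xdot}) and $\bn=\mathbf m+O(\lambda)$, we arrive at Eq.~(\ref{motion}). \eop

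Neither $N$ nor the kernel enters the leading terms of Eq.~(\ref{motion}). This accounts for the nearly isotropic and norm-independent response to moderate kicks seen in Ref.~\cite{Jiang}. Equation~(\ref{Xdot}) also shows that no recoil of radiation is needed to reconcile curved orbits with conservation of $\bP$: the velocity changes because the spin turns.

\subsection{Trajectories of kicked solitons}

Consider Eq.~(\ref{motion}) without the error terms, which we call the \textit{reduced system}. With a prime for $d/d\tau$, and using $\mathbf m_\perp=-\ez\times(\bv-\bq)$ for the in-plane spin, it becomes
\begin{equation}
\bv'=-2m_z\,\ez\times\bv,\qquad m_z'=2\bv\cdot(\ez\times\bq). \label{red}
\end{equation}
The speed $v=|\bv|$ and the length $|\mathbf m|$ are conserved. Let $q=|\bq|$ and $v$ be nonzero, and let $\alpha$ be the angle from $\bq$ to $\bv$. Then
\begin{equation}
\alpha'=-2m_z,\qquad \alpha''=-4qv\sin\alpha . \label{pend}
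\end{equation}
A curve whose tangent angle obeys the pendulum equation in the arc length is, by definition, an Euler elastica \cite{Love}.

The identity $|\mathbf m|^2=m_z^2+|\bv-\bq|^2$ is the first integral
\begin{equation}
(\alpha'/2)^2=\Lambda^2\big[1-\kappa^2\sin^2(\alpha/2)\big],\qquad
\Lambda^2=|\mathbf m|^2-(q-v)^2,\qquad \kappa=\frac{2\sqrt{qv}}{\Lambda}. \label{kappa}
\end{equation}
For $\Lambda>0$, the condition $\kappa<1$ is equivalent to $q+v<|\mathbf m|$. Up to a shift of $\tau$, there are two cases away from the separatrix $\kappa=1$.

If $\kappa<1$, then $\sin(\alpha/2)=\pm{\rm sn}(\Lambda\tau,\kappa)$. The sign of $m_z$ is fixed, and the orbit is a chain of loops.

If $\kappa>1$, then $\sin(\alpha/2)=\kappa^{-1}{\rm sn}(\kappa\Lambda\tau,1/\kappa)$. Now $m_z$ oscillates between $\pm\Lambda$, and the orbit has inflection points.

In both cases the average of $\sin\alpha$ over a period vanishes, by Eq.~(\ref{pend}). For modulus $\kappa<1$, the average of ${\rm sn}^2$ is $[1-\mathsf E(\kappa)/\mathsf K(\kappa)]/\kappa^2$, where $\mathsf K,\mathsf E$ are the complete elliptic integrals. The mean of $\bv$ is therefore $vF(\kappa)\bq/q$, with
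\begin{equation}
F(\kappa)=\langle\cos\alpha\rangle=
\begin{cases}
1-2\kappa^{-2}\big[1-\mathsf E(\kappa)/\mathsf K(\kappa)\big], & \kappa<1,\\[2pt]
2\mathsf E(1/\kappa)/\mathsf K(1/\kappa)-1, & \kappa>1.
\end{cases} \label{F}
\end{equation}
For $0<\kappa<1$ we have $F<0$, since by Eq.~(\ref{kappa}) the rotation is slower where $\cos\alpha<0$. At small $\kappa$, $F=-\kappa^2/8+O(\kappa^4)$. For $\kappa>1$, $F$ increases from $-1$ to $1$. Its only zero is the classical root of $2\mathsf E=\mathsf K$, which is $\kappa_*\approx1/0.9089\approx1.100$ and gives the closed figure-of-eight elastica.

We now transfer these results to Eq.~(\ref{GP}). By Theorem~\ref{T2}(i), ground states exist with the spin close to any direction.

\begin{theorem}\label{T4}
Fix a unit vector $\bn_0$ with $n_{0z}>0$ and an in-plane vector $\bv_0\ne0$. Put $\bq_0=\bv_0-\ez\times\bn_0$, and assume $q_0\ne0$ and $q_0+v_0\ne1$. For weak SOC, let $\psi(0)=e^{i\bk\cdot\br}\phi$, where $\bk=\lambda\bv_0$ and $\phi$ is a ground state with spin $\bn_0+O(\lambda)$.

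(i) On any fixed interval of $\tau$, $\lambda[\bX(t)-\bX(0)]$ is within $O(\lambda)$ of the elastica generated by the reduced system with $\bq=\bq_0$ and $\mathbf m(0)=\bn_0$.

(ii) For all $t\geq0$,
\begin{equation}
\bX(t)-\bX(0)=kF(\kappa)\frac{\bq_0}{q_0}\,t+O(\lambda^{-1}+\lambda^4t^2),\qquad
\kappa^2=\frac{4q_0v_0}{1-(q_0-v_0)^2}. \label{drift}
\end{equation}
If $\kappa\neq\kappa_*$, the first term dominates for $\lambda^{-2}\ll t\ll\lambda^{-3}$.

(iii) If $q_0+v_0>1$, then $n_z$ changes sign within a time $C\lambda^{-2}$. If $q_0+v_0<1$, it never does: as $\lambda\to0$,
\[
\inf_{t\in\mathbb R}n_z(t)=\sqrt{1-(q_0+v_0)^2}+o(1).
\]
\end{theorem}

\pf By Eqs.~(\ref{kick}) and (\ref{rest}), $E=e_\lambda+Nk^2/2$ and $\bq=\bq_0+O(\lambda)$. Theorem~\ref{T3} applies, and replacing $\bq$ by $\bq_0$ affects only its error terms. Gronwall's inequality gives (i), along with the same estimate for the spin.

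(ii) By Eq.~(\ref{motion}), $|\mathbf m|^2$ and $v^2$ change by $O(\lambda\tau)$. Initially, up to $O(\lambda)$, we have $v=v_0>0$, $\Lambda\ge n_{0z}>0$ and $\kappa\ne1$. For $\tau\le c/\lambda$, the two invariants thus remain in a region where the period and mean velocity of the reduced orbits depend smoothly on them.

Define times $\tau_\nu$ recursively, with $\tau_0=0$. Start a reduced orbit from the actual value $\mathbf m(\tau_\nu)$, and let $\tau_{\nu+1}-\tau_\nu$ be its period. By Gronwall's inequality, the increment of $\lambda\bX$ over this interval differs from that of the reduced orbit by $O(\lambda)$. The mean velocity of that orbit differs from $v_0F(\kappa)\bq_0/q_0$ by $O(\lambda+\lambda\tau_\nu)$. Summing over $O(\tau)$ full periods and one incomplete period, we obtain an error $O(1+\lambda\tau^2)$ in $\lambda\bX$, which is Eq.~(\ref{drift}). For $\tau>c/\lambda$ the same bound follows from $|\dot\bX|\le C\lambda$.

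(iii) If $\kappa>1$, the reduced orbit reaches $m_z=-\Lambda$ within one period, which proves the first claim. If $\kappa<1$, it reaches $m_z^2=\Lambda^2(1-\kappa^2)=1-(q_0+v_0)^2$, which gives the upper bound on the infimum.

For the lower bound, Eqs.~(\ref{split}) and (\ref{gs}) give $|\int\mathbf I|^2/N^2\le2\Delta/N=k^2+O(\lambda^4)$ at all times. By Eq.~(\ref{kick}), $|\bn_\perp|\le q_0+v_0+O(\lambda)$. Next, for any $\lambda_\nu\to0$ and any times $t_\nu$, the states $\psi(t_\nu)$ form a minimizing sequence for $E_0$. By Lemma~\ref{L1}, a translated subsequence converges to a scalar function times a constant spinor. Thus $|\bn|\to1$, uniformly in time. Hence $n_z^2\ge1-(q_0+v_0)^2-o(1)$, and $n_z$ keeps its sign by continuity. \eop

For the centered semi-vortex, $\mathbf d=0$, we have $\bn_0=\ez$ and $\kappa=2k/\lambda$. Its drift velocity is
\begin{equation}
\overline{\mathbf V}=F(2k/\lambda)\,\bk=-\frac{k^2}{2\lambda^2}\Big[1+O(k^2/\lambda^2)\Big]\bk . \label{V}
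\end{equation}
The soliton loops backward for $0<k<\lambda/2$. Above $\lambda/2$ its spin flips. The drift remains backward up to $k_*=\kappa_*\lambda/2\approx0.550\lambda$, and is forward beyond that value. It is nonzero for every fixed small ratio $k/\lambda$, so no depinning threshold survives in the weak-SOC limit.

These parameter-free formulas can be compared with the simulations of Ref.~\cite{Jiang}, where $\lambda=1$. The comparison is only indicative, since we have not evaluated the constants in the error terms.

\noindent(1) Spiral orbits were found to turn into lacy ones at $k=0.46$, almost independently of $N$. The separatrix lies at $k=1/2$.

\noindent(2) At the reported depinning value, $k=0.07$, Eq.~(\ref{V}) gives a shift of $0.007$ over the plotted time $t=40$. This is a tenth of the loop's diameter, so weaker kicks would appear to produce closed circles.

\noindent(3) By Eq.~(\ref{Pd}), an AVS drifts along the line of $\bk-2\ez\times\mathbf d$. For a horizontal offset, a horizontal kick gives oblique motion and a vertical kick gives vertical motion, as observed.

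\noindent(4) For $\bk=(0.5,0)$ and $\mathbf d=(0.26,0)$, we get $\bq\approx(0.5,-0.5)$ and $\kappa\approx1.2>\kappa_*$. This is forward drift along the diagonal $(+x,-y)$, the direction of the reported ``zipper''. For $\mathbf d=(0.12,0)$, where a nearly closed figure of eight was seen, $\kappa\approx1.05$, compared with $\kappa_*\approx1.10$.

\section{Effect of the Zeeman splitting}

Add the term $-\Omega\sigma_z\psi$ to the right-hand side of Eq.~(\ref{GP}), as in Ref.~\cite{Liao}, with $\Omega=\lambda^2\omega$ and $\omega$ fixed. The conserved energy is now $E-\Omega Nn_z$, so $\Delta(t)\le\Delta(0)+2N|\Omega|$. The spin equation in (\ref{cont}) gains the source $-2\Omega\,\ez\times\mathbf s$, which contributes $-2\Omega\,\ez\times\mathbf m+O(\lambda^3)$ to $\dot{\mathbf m}$. Theorem~\ref{T3} thus holds, with its energy condition imposed at $t=0$, and with $-2\omega\,\ez\times\mathbf m$ added to $d\mathbf m/d\tau$.

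The reduced system conserves $|\mathbf m|$ and $v^2/2-\omega m_z$, and the first equation in (\ref{red}) becomes
\begin{equation}
\bv'=-2\ez\times\big[(m_z+\omega)\bv-\omega\bq\big]. \label{Z}
\end{equation}
Take $\mathbf m(0)=\ez$ and $\bq=\bk/\lambda$, with $q$ small and $\omega=O(q^2)$. Then $v^2=q^2-2\omega(1-m_z)$, which gives successively
\[
v=O(q),\qquad 1-m_z=O(q^2),\qquad v^2=q^2+O(q^4),\qquad 1-m_z=q^2-\bq\cdot\bv+O(q^4).
\]
By Eq.~(\ref{Z}), $\bv$ runs along a closed level curve with period $\pi+O(q^2)$, and differs from uniform rotation by $O(q^3)$ during one period. Averaging Eq.~(\ref{Z}) over the period, we find
\[
(1+\omega)\langle\bv\rangle=\omega\bq+\langle(1-m_z)\bv\rangle=(\omega-q^2/2)\bq+O(q^5).
\]
To leading order, the effective mass is therefore
\[
M_{\rm eff}=\frac{Nk}{\overline V}=\frac{N\lambda^2}{\Omega-k^2/2}.
\]
This explains the change of sign through a simple pole found in Ref.~\cite{Liao}, and the shift of the pole with the kick. For $\lambda=1$, $N=5$ and $k=0.2$ the formula gives $5/(\Omega-0.02)$, while the fit reported there is $3/(\Omega-0.0262)$. The agreement is thus in form and order of magnitude.

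\section{Conclusion}

We have shown that an exact SU(2) symmetry generates degenerate families of solitons in the spin-orbit-coupled dipolar condensate. Within a family the total density is fixed, while the zero of one component can be put at any point where the density is nonzero. For weak SOC we proved that AVSs with prescribed offsets are ground states, and that momentum conservation stabilizes the offset. In the same regime, kicked solitons follow Euler's elasticae, with an explicit drift velocity and a sharp spin-flip threshold valid for all times.

Several questions remain open. We have not proved uniqueness or reflection symmetry of the ground states, so stability refers to the sets specified in Theorems~\ref{T1} and \ref{T2}. At small norms the stable ground states need not be semi-vortices, and the oscillatory instability reported in Ref.~\cite{Jiang} is not addressed here. It would also be useful to find finite-size corrections to the threshold $\lambda/2$, and to determine whether radiation damps the orbits at times beyond $\lambda^{-3}$.

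\begin{thebibliography}{99}
\bibitem{Berge} L. Berg\'e, Phys. Rep. \textbf{303}, 259 (1998).
\bibitem{DDI} P. Pedri and L. Santos, Phys. Rev. Lett. \textbf{95}, 200404 (2005); I. Tikhonenkov, B. A. Malomed, and A. Vardi, \textit{ibid.} \textbf{100}, 090406 (2008).
\bibitem{SLM} H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E \textbf{89}, 032920 (2014).
\bibitem{Xu} Y. Xu, Y. Zhang, and C. Zhang, Phys. Rev. A \textbf{92}, 013633 (2015).
\bibitem{Jiang} X. Jiang, Z. Fan, Z. Chen, W. Pang, Y. Li, and B. A. Malomed, Phys. Rev. A \textbf{93}, 023633 (2016); arXiv:1512.02856.
\bibitem{Liao} B. Liao, S. Li, C. Huang, Z. Luo, W. Pang, H. Tan, B. A. Malomed, and Y. Li, Phys. Rev. A \textbf{96}, 043613 (2017); arXiv:1708.08199.
\bibitem{Rama} B. Ramachandhran, B. Opanchuk, X.-J. Liu, H. Pu, P. D. Drummond, and H. Hu, Phys. Rev. A \textbf{85}, 023606 (2012).
\bibitem{Inui} T. Inui, arXiv:2604.19535 (2026).
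\bibitem{Wen} L. Wen \textit{et al.}, Phys. Rev. A \textbf{94}, 061602(R) (2016); arXiv:1609.02164.
\bibitem{Wong} S. K. Wong, Nuovo Cimento A \textbf{65}, 689 (1970).
\bibitem{Bahrova} O. Bahrova, J. Ren, F. Jin, R. Su, G. Malpuech, and D. Solnyshkov, arXiv:2605.03047 (2026).
\bibitem{Jurd} V. Jurdjevic, Arch. Rational Mech. Anal. \textbf{124}, 305 (1993).
\bibitem{BJ} J. C. Bronski and R. L. Jerrard, Math. Res. Lett. \textbf{7}, 329 (2000); J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. \textbf{250}, 613 (2004).
\bibitem{BGM} V. Benci, M. Ghimenti, and A. M. Micheletti, arXiv:1104.3989; C. Bonanno, P. d'Avenia, M. Ghimenti, and M. Squassina, arXiv:1310.3067.
\bibitem{Caz} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (AMS, Providence, 2003).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e C \textbf{1}, 109 and 223 (1984); T. Cazenave and P.-L. Lions, Commun. Math. Phys. \textbf{85}, 549 (1982).
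\bibitem{Aron} N. Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{AF} I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. \textbf{87}, 256801 (2001).
\bibitem{Resta} R. Resta, Phys. Rev. Lett. \textbf{80}, 1800 (1998).
\bibitem{Love} A. E. H. Love, \textit{A Treatise on the Mathematical Theory of Elasticity}, 4th ed. (Cambridge University Press, 1927).
\end{thebibliography}

\end{document}
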